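\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\br}{{\bf r}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Fluctuation-Selected $p$-Wave Spin Density Waves in Dipolar Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical renormalization group flows predict a $p$-wave spin density wave (SDW$_p$) for half-filled dipolar fermions on the square lattice. In mean field theory, however, this state is exactly degenerate with a nonmagnetic bond order. We derive the correlation energy that separates the two. It is an average of $V(\bq)V(\bq+\bQ)$ with a nonnegative weight, where $V(\bq)$ is the interaction and $\bQ=(\pi,\pi)$. For dipoles tilted along a lattice axis at the magic angle, we prove that this product is negative almost everywhere, which favors the spin order for any hopping. For equal hoppings we bracket the on-site repulsion at which the leading selection term changes sign. For unequal hoppings we show that SDW$_p$ is the ground state in an asymptotically exact weak-coupling limit, with all competing channels and the entire dipolar tail retained. At strong hopping anisotropy we obtain its phase boundaries explicitly for all dipole orientations, and find that its gap exceeds that of its nonmagnetic partner by a power of the anisotropy.
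\end{abstract}

\maketitle

Dipolar atoms and molecules in optical lattices interact across bonds as well as on sites. They are therefore natural hosts for density waves whose particle-hole pairs carry angular momentum~\cite{nayak}. On the square lattice, the $\ell=1$ condensate is a checkerboard modulation of the hopping amplitude, and it comes in two forms. In the singlet charge density wave, CDW$_p$, both spin species strengthen the same bonds. In the triplet spin density wave, SDW$_p$, they strengthen complementary bonds, so that each bond carries a spin although no site does. Bhongale, Mathey, Tsai, Clark and Zhao~\cite{source} found SDW$_p$ in the half-filled dipolar Fermi gas by numerically integrating a one-loop functional renormalization group (FRG) flow. They supported this finding with mean field solutions.

The central observation of this paper is that the spin character of this phase is a fluctuation effect with a simple sign rule. Mean field theory cannot distinguish SDW$_p$ from CDW$_p$. The next order can, and it changes the gap by a factor that stays finite as the coupling vanishes. We first derive the rule and apply it to the lattice of Ref.~\cite{source}. We then allow unequal hoppings, for which the competition with all other orders can be decided in a controlled expansion.

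Bond order of dipolar fermions was first predicted for a single species~\cite{spinless}. Later work on the two-component gas addressed site-ordered phases at stronger coupling~\cite{vanloon,kaleido} and singlet dimerization in one dimension~\cite{didio}. Spin bond order has also been found numerically for extended repulsion in doped graphene~\cite{graphene}. The first-order degeneracy of singlet and triplet unconventional density waves is known from other models~\cite{chatto,li}. Closest to our approach are the second-order calculations of Tsuchiizu and Furusaki for the extended Hubbard chain~\cite{tf}, and of Hlubina~\cite{hlubina} and Braun, Scherer and Classen~\cite{braun} for the Hubbard interaction. The bond orders stabilized in Refs.~\cite{tf,braun} are singlets. The rule below explains that outcome and shows how dipoles reverse it. To our knowledge, no controlled derivation of a dipolar SDW$_p$ ground state has been given before.

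We study spin-1/2 fermions at half filling, with
\begin{equation}
\hat H=\sum_{\bk,\sigma}\epsilon_\bk\,\hat a^\dagger_{\bk\sigma}\hat a_{\bk\sigma}
+\frac12\sum_{i,j}V_{\br_i-\br_j}(\hat n_i-1)(\hat n_j-1).
\label{H}
\end{equation}
Here $\epsilon_\bk=-2t_x\cos k_x-2t_y\cos k_y$ and $0<\tau\equiv t_x/t_y\le1$. The on-site interaction is $V_{\bf 0}=U$. For $\br=(m,n)\ne0$ we have $V_\br=V_d[1-3(\hat r\cdot\hat d)^2]/r^3$, where $V_d>0$ and the dipole direction $\hat d$ has polar angle $\theta$ and azimuth $\phi$. At $\tau=1$ this is the model of Ref.~\cite{source}, with each pair of sites counted once. We write $\int_\bq=\int d^2q/(2\pi)^2$ and
\begin{equation}
V(\bq)=\sum_\br V_\br e^{i\bq\cdot\br},\qquad \Phi(\bq)=V(\bq)V(\bq+\bQ).
\end{equation}

The mechanism can be pictured in a fully dimerized chain with on-site interaction $U$ and nearest-neighbor interaction $V_1$. A fermion shared by two sites is a polarizable object, and dimers of opposite spin attract by a van der Waals force. The energy gain is proportional to the sum of their squared couplings. This sum is $4(U-V_1)^2+2V_1^2$ when the two dimer patterns coincide, and $2(2V_1-U)^2$ when they interlace. The interlaced, triplet pattern thus wins when $V_1>|U|$. This is an instance of order by disorder~\cite{obd}.

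We now derive the general rule. Apply to spin $\sigma$ a bond field $\delta_\sigma\hat B_\sigma$, where
\begin{equation}
\hat B_\sigma=\sum_\bk if(\bk)\,\hat a^\dagger_{\bk+\bQ,\sigma}\hat a_{\bk\sigma},\qquad
f(-\bk)=f(\bk+\bQ)=-f(\bk),
\label{B}
\end{equation}
and $f$ is real. The choice $f=\sin k_y$ modulates the nearest-neighbor $y$ bonds. The fields $\delta_\up=\delta_\dn=\delta$ give CDW$_p$, and $\delta_\up=-\delta_\dn=\delta$ give SDW$_p$. Since $\hat B_\sigma$ is a real hopping between opposite sublattices, particle-hole symmetry fixes $\langle\hat n_{i\sigma}\rangle=1/2$. A translation by one site reverses $\delta_\sigma$, so every contribution to the free energy that involves only one species is even in $\delta_\sigma$. In Hartree-Fock theory the two species communicate only through their site densities, which are uniform. Each collinear mean field SDW$_p$ solution therefore has a CDW$_p$ partner of exactly the same energy, obtained by translating one species.

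At second order, terms that combine an equal-spin with an opposite-spin interaction contain a factor $\langle\hat n_{i\sigma}-1/2\rangle=0$. The only term left that couples the species is
\begin{equation}
-\frac T2\sum_\omega\Tr\left[V\,\Pi(\omega;\delta_\up)\,V\,\Pi(\omega;\delta_\dn)\right].
\label{ring}
\end{equation}
Here $\omega$ is a bosonic Matsubara frequency, and $\Pi$ is the density response of one free species, a real symmetric matrix in the site indices. Write $\Pi(\pm\delta)=\Pi^{\rm e}\pm\Pi^{\rm o}$. The even part is translation invariant. The odd part changes sign under a unit translation, so it has only the elements $\Pi^{\rm o}(\bq,\omega)=\langle\bq+\bQ|\Pi^{\rm o}|\bq\rangle$ and their conjugates. The cross terms in Eq.~(\ref{ring}) are traceless, and the free energies per site obey
\begin{equation}
F_{\rm CDW}-F_{\rm SDW}=-T\sum_\omega\int_\bq\Phi(\bq)\,|\Pi^{\rm o}(\bq,\omega)|^2+O(V^3).
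\label{rule}
\end{equation}
This holds for any $\tau$, $\delta$ and $f$. Momenta with $\Phi<0$ favor the triplet, and those with $\Phi>0$ favor the singlet. An interaction with $V(\bq)\geq0$, such as the Hubbard repulsion or the chain with $U=2V_1$, can only favor the singlet at this order.

The same sign rule holds for the full sum of ring diagrams, $\frac T2\sum_\omega\Tr\ln[1+V(\Pi_\up+\Pi_\dn)]$. The odd parts add in CDW$_p$ and cancel in SDW$_p$. Evaluating the $2\times2$ determinants replaces the right side of Eq.~(\ref{rule}) by
\begin{equation}
\frac T4\sum_\omega\int_\bq\ln\left[1-\frac{4\Phi(\bq)|\Pi^{\rm o}(\bq,\omega)|^2}{D(\bq,\omega)D(\bq+\bQ,\omega)}\right],
\end{equation}
where $D=1+2V\Pi^{\rm e}$ is positive as long as the density fluctuations are stable.

Dipoles can make $\Phi$ negative throughout the Brillouin zone. Take $U=0$, $\phi=0$ and the magic angle $\sin^2\theta=2/3$, which we call the magic point. There $V_\br=V_d(n^2-m^2)/r^5$. Let $\Theta(q,s)=\sum_me^{-sm^2+imq}$, which is positive. Writing $r^{-5}$ as a Gaussian integral gives
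\begin{equation}
V(\bq)=\frac{V_d}{\Gamma(5/2)}\int_0^\infty ds\,s^{3/2}\,\Theta(q_x,s)\Theta(q_y,s)
\left[\partial_s\ln\Theta(q_x,s)-\partial_s\ln\Theta(q_y,s)\right].
\label{theta}
\end{equation}
As is customary for lattice sums~\cite{montgomery}, we use Jacobi's product formula, in the form
\begin{equation}
\partial_q\ln\Theta=-\sum_{j\ge1}\frac{\sin q}{\cosh[(2j-1)s]+\cos q}.
\label{jacobi}
\end{equation}
For $0<q<\pi$ every term increases with $s$, so $\partial_s\ln\Theta$ increases strictly with $q$. By Eq.~(\ref{theta}), $V(\bq)$ then has the sign of $|q_x|-|q_y|$. Adding $\bQ$ reverses this sign, and therefore
\begin{equation}
\Phi(\bq)<0\quad\text{whenever }|q_x|\ne|q_y|.
\label{sign}
\end{equation}
At the magic point every momentum and frequency favors SDW$_p$, whatever the temperature, hopping ratio or order parameter amplitude.

Away from this point we need the weight in Eq.~(\ref{rule}). The normal and anomalous propagators are $G=-(i\nu+\epsilon_\bk)/(\nu^2+E_\bk^2)$ and $G^a=-i\delta f/(\nu^2+E_\bk^2)$, with $E_\bk^2=\epsilon_\bk^2+\delta^2f^2$. The odd part of the bubble contains one of each. Using the symmetries of $f$, we find
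\begin{equation}
\Pi^{\rm o}(\bq,\omega)=T\sum_\nu\int_\bk G^a(\bk,\nu)\sum_\pm G(\bk+\bq,\nu\pm\omega).
\end{equation}
For $\delta,T\ll t_y$, the sum over $G^a$ produces the logarithm $L=\ln[t_y/\max(\delta,T)]$. It comes from small $\nu$ and $\epsilon_\bk$, so in its coefficient we may set $\nu=0$ in $G$ and put $\bk$ on the Fermi surface. With the Fermi surface measure $d\mu=\delta(\epsilon_\bk)d^2k/(2\pi)^2$,
\begin{equation}
\Pi^{\rm o}\simeq2i\delta L\,R,\qquad
R(\bq,\omega)=\oint d\mu\,\frac{f(\bk)\,\epsilon_{\bk+\bq}}{\omega^2+\epsilon_{\bk+\bq}^2}.
\label{R}
\end{equation}
Equation~(\ref{rule}) becomes
\begin{equation}
F_{\rm CDW}-F_{\rm SDW}\simeq4J\delta^2L^2,\qquad
J=-\int_\bq\Phi\,W,\qquad W(\bq)=\int\frac{d\omega}{2\pi}R^2\ge0 .
\label{J}
\end{equation}
Diagrammatically, $J$ is the Aslamazov-Larkin contribution to the density wave vertex.

Consider first the lattice of Ref.~\cite{source}, $t_x=t_y=t$, with the form factor $f=\sin k_y$ found there. In the variables $k_\pm=(k_x\pm k_y)/2$ we have $\epsilon_\bk=-4t\cos k_+\cos k_-$. The Fermi surface consists of the two closed lines $k_\pm=\pi/2$. On the first, $f\,d\mu=\sgn(\cos k_-)\,dk_-/(8\pi^2t)$ and $\epsilon_{\bk+\bq}=4t\sin q_+\cos(k_-+q_-)$. The second follows by exchanging $+$ and $-$ and reversing $f$. The integrals are elementary:
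\begin{equation}
R=\frac{R_+-R_-}{2\pi^2t},\qquad
R_\pm=\frac1{\Omega_\pm}\artanh\frac{4t\sin q_\pm\cos q_\mp}{\Omega_\pm},
\end{equation}
with $\Omega_\pm^2=\omega^2+16t^2\sin^2q_\pm$. The substitution $\omega=4t|\sin q_\pm|\cot\beta$ gives
\begin{equation}
\int d\omega\,R_\pm^2=\frac{w(q_\mp)}{4t|\sin q_\pm|},\qquad
w(p)=\int_0^\pi d\beta\,\artanh^2(\cos p\sin\beta).
\end{equation}
The function $w$ is bounded, and the cross term $R_+R_-$ is integrable by the Schwarz inequality. Hence $W$ has a nonintegrable singularity only on the zone diagonals. At distance $s$ from a diagonal, the logarithm in Eq.~(\ref{R}) is cut off at energy $ts$ and equals $L+\ln s$. Since $\int_{e^{-L}}^1(L+\ln s)^2ds/s=L^3/3$, the second-order splitting is
\begin{equation}
F_{\rm CDW}-F_{\rm SDW}=-\frac{\delta^2L^3}{12\pi^7t^3}\int_0^\pi dp\,w(p)\left[\Phi(p,p)+\Phi(p,-p)\right]+O(\delta^2L^2).
\label{diag}
\end{equation}

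The sign of this integral can be bounded by hand. For $\phi=0$, symmetrizing in $m$ and $n$ gives
\begin{equation}
V(p,\pm p)=P_2V_d\,[u+v(p)],\qquad v(p)=\sum_{\br\ne0}\frac{e^{i(m+n)p}}{r^3}=\sum_Nv_Ne^{iNp},
\end{equation}
where $P_2=1-\frac32\sin^2\theta\neq0$ and $u=U/(P_2V_d)$. The function $v$ is a positive superposition of $\Theta(p,s)^2-1$. By Eq.~(\ref{jacobi}) it decreases strictly on $[0,\pi]$, from $9.034$ to $-2.646$. For $u>2.646$, $\Phi$ is positive along both diagonals and the singlet wins.

For $-9.034<u<2.646$, $\Phi(p,p)$ is symmetric about $\pi/2$ and is negative for $0\le p<p_0$ and positive for $p_0<p<\pi/2$, for some $p_0$. The ratio $w(p)/\cos^2p$ decreases on $[0,\pi/2)$, because $\artanh^2$ has nonnegative Taylor coefficients. Replacing this ratio by its value at $p_0$ can only raise the integral in Eq.~(\ref{diag}). The triplet thus wins whenever the average of $\cos^2p\,\Phi(p,p)$ is negative. In units of $(P_2V_d)^2$, and with $C=u+v_0$, this average is
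\begin{equation}
\tfrac12C^2+v_2C-\tfrac12v_1^2+\sum_{N\ge1}(-1)^Nv_N(v_N+v_{N+2})=\tfrac12C^2+0.716\,C-7.83 .
\end{equation}
We used $v_N=2^{3/2}\sum_j(N^2+j^2)^{-3/2}$, where $j$ has the parity of $N$ and $(N,j)\ne(0,0)$. This gives $v_0=0.850$, $v_1=2.259$, $v_2=0.716$, and $v_N=2^{3/2}/N^2$ to within $3\times10^{-4}$ for $N\ge3$. The leading selection term on the isotropic lattice therefore favors
\begin{equation}
\text{SDW}_p\ \text{ for }\ -5.5<\frac{U}{P_2V_d}<2.4,\qquad
\text{CDW}_p\ \text{ for }\ \frac{U}{P_2V_d}>2.65 .
\label{window}
\end{equation}
The point $\theta=47^\circ$, $U/V_d=0.1$ examined in Ref.~\cite{source} has $u\approx0.5$, well inside the triplet range. Equation~(\ref{window}) also shows that, below the magic angle, a growing $U$ pushes the triplet to smaller tilts.

We next ask whether SDW$_p$ prevails over all other orders. At $\tau=1$ the saddle points on the Fermi surface generate double logarithms~\cite{schulz}, and we have no controlled answer. For $0<\tau<1$ the Fermi surface is $k_y=\pm\kappa(k_x)$, with $\cos\kappa=-\tau\cos k_x$. It has no saddle points and no flat pieces, while particle-hole symmetry keeps it exactly nested. We take $U,V_d\to0$ at fixed $\tau$ and $U/V_d$, and use the standard weak-coupling power counting~\cite{shankar,fst,rks}. The only logarithms come from the Cooper ladder and the particle-hole ladder at $\bQ$. A loop in a crossed channel is singular only at isolated relative momenta, and it becomes finite on integration over the Fermi surface. The ladders therefore decouple. Their first-order kernels fix the exponent of each gap, their second-order kernels fix its prefactor, and higher orders give vanishing relative corrections.

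The constant $J$ illustrates this counting. Performing the frequency integral gives
\begin{equation}
W=\oint\!\!\oint d\mu\,d\mu'\,f(\bk)f(\bk')\,
\frac{\sgn(\epsilon_{\bk+\bq}\epsilon_{\bk'+\bq})}{2(|\epsilon_{\bk+\bq}|+|\epsilon_{\bk'+\bq}|)} .
\label{W}
\end{equation}
The $\bq$ integral diverges only when the two shifted Fermi surfaces coincide, that is, at $\bk'=\bk$ or $\bk+\bQ$. The divergence is logarithmic in the distance from these points, so $J$ is finite.

Define the operator $(\mathcal Kf)(\bk)=\oint d\mu'\,V(\bk-\bk')f(\bk')$. The first-order kernels are
\begin{equation}
\text{SDW: }\mathcal K,\qquad
\text{CDW: }\mathcal K-2V(\bQ)|1\rangle\langle1|,\qquad
\text{BCS: }-\mathcal K .
\label{kernels}
\end{equation}
An eigenvalue $\lambda>0$ produces a gap of order $t_ye^{-1/\lambda}$. The Hartree term $|1\rangle\langle1|$ annihilates the form factors of Eq.~(\ref{B}), which is the mean field degeneracy again.

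We show that at the magic point a $p_y$ density wave has the largest eigenvalue for every $0<\tau\le3/4$. There $V(\bQ)=0$, so it suffices to study $\mathcal K$. Put $\rho=1/(2\pi t_y)$ and $z=(1-\tau^2)^{-1/2}$, and measure $\mathcal K$ in units of $\rho V_d$. Then
\begin{equation}
\langle f\,\mathcal Kf\rangle=\sum_\br\frac{V_\br}{V_d}\left|\langle e^{i\bk\cdot\br}f\rangle\right|^2,\qquad
\langle g\rangle\equiv\frac12\sum_\pm\int\frac{dk_x}{2\pi}\frac{g(k_x,\pm\kappa)}{\sin\kappa}.
\end{equation}
Parseval's identity in $m$, together with $1/\sin\kappa\le z$, gives $\sum_m|\langle e^{i\bk\cdot\br}f\rangle|^2\le z\langle f^2\rangle$ for each row $n$. Separating the nearest neighbors and using $\cos k_y=-\tau\cos k_x$, we write
\begin{equation}
\mathcal K=2|\sin k_y\rangle\langle\sin k_y|-2|\sin k_x\rangle\langle\sin k_x|
-2z^{-2}|\cos k_x\rangle\langle\cos k_x|+\mathcal K' .
\label{split}
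\end{equation}
The three functions displayed are orthogonal, and $\mathcal K'$ is the whole tail $r>1$.

In the tail, positive values of $V_\br/V_d$ occur only for $|n|\ge2$ and are at most $|n|^{-3}$. Hence $\mathcal K'\le2[\zeta(3)-1]z<0.405z$. Negative values have modulus at most $0.0537$ for $|n|=1$. For $|n|\ge2$ their modulus is at most $0.0658|n|^{-3}$, as is seen by maximizing at $m^2=7n^2/3$. The rows $n\ne0$ thus contribute no less than $-0.134z$. Functions that are odd or even under $\bk\to\bk+\bQ$ couple only to odd or even $m+n$, respectively. The row $n=0$ therefore contributes at least $-z/27$ on odd functions and $-z/8$ on even ones. The nearest-neighbor terms act only on odd functions.

As functions of $\cos^2k_x$, $\sin\kappa$ is concave and $1/\sin\kappa$ is convex. Comparing each with its chord, and using $1/\sin\kappa\le z$ for the last bound, gives
\begin{equation}
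2\langle\sin^2k_y\rangle\ge1+z^{-1},\qquad
2\langle\sin^2k_x\rangle\le\frac{3+z}4,\qquad
2z^{-2}\langle\cos^2k_x\rangle\le1 .
\end{equation}
Use $\sin k_y$ as a trial function, to which the row $n=0$ does not couple. Note also that the only positive nearest-neighbor term in Eq.~(\ref{split}) has rank one. The largest eigenvalue $\lambda$ and every other eigenvalue $\lambda'$ then satisfy
\begin{equation}
\lambda\ge1+z^{-1}-0.134z,\qquad -0.75-0.422z\le\lambda'\le0.405z .
\end{equation}
For $\tau\le3/4$ we have $z<1.512$, so $\lambda>1.45$ and $|\lambda'|<1.39$. The leading eigenfunction $f$ is nondegenerate. It must overlap $\sin k_y$, since otherwise $\lambda\le0.405z$, and so it has $p_y$ symmetry. At large frequency $\omega^2R\to2t_y\sin q_y\oint d\mu\,f\sin k_y$, so $W>0$ almost everywhere. Equation~(\ref{sign}) then gives $J>0$. Both strict inequalities persist under small changes of $\theta$, $\phi$ and $U/V_d$.

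It remains to minimize over the spin structure. We restore units and normalize $\oint d\mu\,f^2=1$. The order parameter is $f$ times a Hermitian spin matrix, which a global spin rotation brings to the form ${\rm diag}(\delta_\up,\delta_\dn)$. With a cutoff $\Lambda$, let $L_\sigma=\oint d\mu\,f^2\ln(2\Lambda/|\delta_\sigma f|)$. Each species pays the kinetic energy $\frac12\delta_\sigma^2(L_\sigma-\frac12)$ and develops the bond amplitude $\delta_\sigma L_\sigma$. Adding the exchange energy and Eq.~(\ref{J}), the ground state energy per site is
\begin{equation}
\mathcal E=\sum_\sigma\frac{\delta_\sigma^2}2\left(L_\sigma-\frac12-\tilde\lambda L_\sigma^2\right)
+2J\,\delta_\up L_\up\,\delta_\dn L_\dn .
\end{equation}
Here $\tilde\lambda=\lambda+O(V^2)$ absorbs all corrections that are insensitive to the relative sign of $\delta_\up$ and $\delta_\dn$. Define $\Delta_0$ as the value of $|\delta_\sigma|$ at which $\tilde\lambda L_\sigma=1$. As $V\to0$ with $\delta_\sigma/\Delta_0$ fixed,
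\begin{equation}
\mathcal E=\sum_\sigma\frac{\delta_\sigma^2}2\left(\ln\frac{|\delta_\sigma|}{\Delta_0}-\frac12\right)+\gamma\,\delta_\up\delta_\dn,
\qquad\gamma=\frac{2J}{\lambda^2}.
\end{equation}
The number $\gamma$ does not depend on the overall coupling strength. For $\gamma>0$ we have $\gamma\delta_\up\delta_\dn\ge-\frac\gamma2(\delta_\up^2+\delta_\dn^2)$, with equality only for $\delta_\up=-\delta_\dn$. The global minimum is therefore the pure triplet, with amplitude $\Delta_{\rm SDW}=\Delta_0e^\gamma$ and energy $-\Delta_{\rm SDW}^2/2$. The singlet solution has amplitude $\Delta_{\rm CDW}=\Delta_0e^{-\gamma}$, so
\begin{equation}
\Delta_{\rm SDW}/\Delta_{\rm CDW}=\exp(4J/\lambda^2).
\label{ratio}
\end{equation}
Any channel with a smaller eigenvalue has an exponentially smaller condensation energy. It cannot condense alongside the triplet either, because the gap cuts off its logarithm at $L\simeq1/\lambda$. We conclude that \emph{for every $0<t_x/t_y\le3/4$, the weak-coupling ground state of Eq.~(\ref{H}) is SDW$_p$ on an open set of $(\theta,\phi,U/V_d)$ containing the magic point.}

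The full extent of this phase can be found when $\tau\to0$ is taken after the weak-coupling limit. Then $\kappa\to\pi/2$, and $\mathcal K$ converges in norm. Its eigenfunctions become $e^{imk_x}$ and $e^{imk_x}\sgn k_y$, with eigenvalues $\rho e_m$ and $\rho o_m$, where
\begin{equation}
e_m=\sum_{n\ {\rm even}}V_{(m,n)},\qquad o_m=\sum_{n\ {\rm odd}}V_{(m,n)} .
\end{equation}
The $p_y$ wave has eigenvalue $\rho o_0$, which is positive only if $A\equiv1-3\hat d_y^2>0$. The term of $V_\br$ proportional to $mn$ cancels in these sums. In units of $AV_d$, they therefore depend on just two parameters,
\begin{equation}
\bar u=\frac U{AV_d},\qquad
\eta=\frac{\sin^2\theta\cos2\phi}{1-3\sin^2\theta\sin^2\phi}.
\end{equation}
For $m=0$ we have $o_0=\frac74\zeta(3)=2.104$ and $e_0=\bar u+\frac14\zeta(3)$. For $m\ge1$, Poisson summation gives
\begin{equation}
e_m\pm o_m=\sum_p\left[\frac{2|p|}mK_1(m|p|)-2\eta p^2K_2(m|p|)\right].
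\label{poisson}
\end{equation}
Here $K_{1,2}$ are modified Bessel functions, and $p$ runs over even ($+$) or odd ($-$) multiples of $\pi$. The $p=0$ term is $2(1-2\eta)/m^2$, and the others decay exponentially in $m$. In particular, $e_1=1.226-3.113\eta$ and $o_1=0.799-1.082\eta$. In the same units, $V(\bQ)=\bar u-2.646(1-\frac32\eta)$. Comparing the eigenvalues of Eq.~(\ref{kernels}) gives the first four rows of Table~\ref{tab}. These imply $0.21<\eta<1.07$, where all remaining competitors have eigenvalues below $0.6$.

\begin{table}[t]
\caption{{\bf Weak-coupling boundaries of the SDW$_p$ phase for $t_x\ll t_y$.} SDW$_p$, with eigenvalue $o_0=2.104$, is the ground state when $A>0$ and all five conditions hold.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Competing order & Eigenvalue & SDW$_p$ wins if\\
\hline
N\'eel order (SDW$_s$) & $e_0$ & $\bar u<1.80$\\
Checkerboard density (CDW$_s$) & $e_0-2V(\bQ)$ & $\bar u>3.49-7.94\eta$\\
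$s$-wave pairing & $-e_0$ & $\bar u>-2.40$\\
Interchain pairing & $-e_1$ & $\eta<1.07$\\
Singlet bond order (CDW$_p$) & $o_0$ & $S<0$, Eq.~(\ref{S})\\
\end{tabular}
\end{ruledtabular}
\end{table}

To evaluate $J$ in this limit, note that $f\to\rho^{-1/2}\sgn k_y$. For $|\sin q_y|\gg\tau$ we have $\epsilon_{\bk+\bq}\simeq2t_y\sin q_y\sgn k_y$, and Eq.~(\ref{W}) gives $W\simeq\pi\rho^2/(4|\sin q_y|)$. The strips $|\sin q_y|\lesssim\tau$ contribute a term of order unity, as rescaling $q_y$ by $\tau$ in Eq.~(\ref{W}) shows. Hence $J=-\frac12\rho^2[S\ln(1/\tau)+O(1)]$, where
\begin{equation}
S=\int\frac{dq_x}{2\pi}\,\Phi(q_x,0)=\sum_{m=-\infty}^{\infty}(-1)^m(e_m^2-o_m^2).
\label{S}
\end{equation}
By Eq.~(\ref{poisson}), $S=e_0^2-o_0^2+b(\eta)$ in units of $(AV_d)^2$, with
\begin{equation}
b=-2(2.025-4.195\eta)(0.427-2.032\eta)+2(0.5-\eta)(0.006-0.049\eta)
\end{equation}
up to terms smaller than $10^{-3}$ from $|m|\ge3$. In the allowed range of $\eta$, $b<0.32$, and $b$ is negative for $\eta>0.49$. Since $|e_0|<o_0$, the triplet occupies the whole region defined by the first four rows of the table, apart from a sliver contained in $\bar u>1.72$, $\eta<0.49$. There a narrow CDW$_p$ phase separates it from the N\'eel state. The boundary $S=0$ has corrections of order $1/\ln(1/\tau)$.

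For example, at $\phi=0$ and $U=0$ the SDW$_p$ phase extends from $\theta=41.5^\circ$ to $90^\circ$. Equation~(\ref{ratio}) becomes a power law,
\begin{equation}
\Delta_{\rm SDW}/\Delta_{\rm CDW}\sim(t_y/t_x)^{\alpha},\qquad\alpha=-2S/o_0^2 .
\end{equation}
At the magic angle with $U=0$, we have $\eta=2/3$ for every $|\phi|<45^\circ$. This gives $S=-5.76$ and $\alpha=2.60$. Two states that mean field theory makes identical in energy thus have parametrically different gaps.

The sign and normalization of $J$ can be checked against Ref.~\cite{tf}. For a single chain with hopping $t$, $\Phi=U^2-4V_1^2\cos^2q$. Excluding momenta within $\Lambda$ of $0$ and $\pi$, Eq.~(\ref{J}) gives
\begin{equation}
4J=-\frac1{2\pi^2t^2}\int_\Lambda^{\pi/2}dq\,\frac{U^2-4V_1^2\cos^2q}{\sin q}.
\end{equation}
This should be the difference between the triplet and singlet bond couplings, which in terms of the backscattering and umklapp amplitudes is $(g_{1\perp}-g_{3\perp})/(2\pi t)$. Equations (2.8a) and (2.8c) of Ref.~\cite{tf} give exactly the same expression, for all $U$, $V_1$ and $\Lambda$.

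In summary, the triplet character of dipolar bond order is selected by density fluctuations, through the sign of $V(\bq)V(\bq+\bQ)$. The selection formula is exact at second order, and its sign at the magic point is proved for the untruncated interaction. With unequal hoppings it yields an SDW$_p$ ground state with explicit boundaries. That result is asymptotically exact within weak-coupling perturbation theory, though it is not a constructive proof of long-range order. With equal hoppings we have determined the leading singlet-triplet splitting, and the competition with site order and pairing still rests on the FRG of Ref.~\cite{source}. Since the hopping ratio is set by the depths of the two lattice beams, the controlled regime is a natural one in which to look for spin order on bonds.

\end{document}
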